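\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\fix}{Fix}
\newcommand{\bsg}{Balog--Szemer\'edi--Gowers}
\newcommand{\E}{\mathbb{E}}

\title[The Balog--Szemer\'edi--Gowers theorem for group actions]
{A short proof of the Balog--Szemer\'edi--Gowers theorem for group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a group $G$ act on a set $X$, and suppose that each element of a finite set $A\subseteq G$ sends a fixed proportion of a finite set $Y\subseteq X$ back into $Y$.
Murphy's asymmetric \bsg{} theorem says that $A$ and $Y$ are then controlled by a single set of small tripling.

We give a short, self-contained proof.
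The main step is to prune $Y$ once, so that every surviving point has many neighbours under $A$.
Comparing the sizes of the symmetry sets of the pruned set then replaces the recursive construction and the dyadic decompositions of the original proof.
No form of the \bsg{} theorem is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Elekes \cite{elekes} showed that among $N$ lines, each containing a fixed proportion of the possible $N$ points of a real grid $Y\times Y$ with $|Y|=N$, many are parallel or many are concurrent.
Such a line is the graph of an affine map that sends much of $Y$ into $Y$, so this is a statement about the approximate symmetries of a finite set.
Elekes and Kir\'aly \cite{elekeskiraly} treated projective maps in the same spirit.

Murphy \cite{murphy} found a general theorem behind these results.
It holds for every group action, and it allows the set of transformations to be far smaller than $Y$.
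For an abelian group acting on itself it corresponds to the \emph{asymmetric \bsg{} theorem} of Tao and Vu \cite[Theorem 2.35]{taovu}.
This paper gives a simpler proof of Murphy's theorem, which is stated below as Theorem~\ref{thm:main}.

\subsection*{Overview of the problem and the method}

Let $G$ act on $X$ and let $Y\subseteq X$ be finite and non-empty.
For $0<\beta\leq1$, the \emph{symmetry set} of $Y$ at level $\beta$ is
\[
\sym_\beta(Y)=\{g\in G\colon |Y\cap gY|\geq\beta|Y|\}.
\]
Given $A\subseteq\sym_\alpha(Y)$, we want a set of small tripling that has a translate containing much of $A$.

The natural approach is to square the level repeatedly, to find two consecutive symmetry sets of comparable size, and to look for structure there.
The obstacle is that this structure may be unrelated to $A$.
Think of $Y=Y_1\cup Y_2$, where $A$ preserves $Y_1$ and moves $Y_2$ out of $Y$, while some much larger subgroup preserves $Y_2$.

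Tao and Vu, and Murphy after them, avoid the obstacle by constructing sets $A_{j+1}\subseteq A_j^{-1}A_j$ recursively.
At each stage a dyadic decomposition evens out the number of representations.
The symmetric \bsg{} theorem is applied to one term of the sequence, and its output is carried back to $A$ through all the earlier terms.

We delete $Y_2$ instead.
The proof has three steps.
\begin{enumerate}
\item Remove points of $Y$ until each remaining point has many remaining neighbours under $A\cup A^{-1}$.
Then \emph{every} approximate symmetry of the pruned set $Y_0$ stays one after multiplication by many elements of $A\cup A^{-1}$.
So the natural approach works for $Y_0$, and a single pigeonhole argument leads back to $A$.
\item Given a set $T$ of approximate symmetries at a good level, pick two random points of $Y_0$ and keep those $t\in T$ for which $tY_0$ contains both.
This yields a large $V\subseteq T$ with $V^{-1}V$ small.
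Because the action supplies the random choice, no \bsg{} theorem is needed.
\item Pass from $V$ to a set of small tripling by one more count.
\end{enumerate}
The dyadic decompositions in \cite{murphy} cost powers of $\log|A|$, which are absorbed there into a power of the parameter $K$ of the theorem.
That step needs $K$ to be large.
No logarithms occur here, so the proof covers every $K$.

\subsection*{Related work}

The closest proof is Murphy's \cite{murphy}, which is also sketched in \cite{murphylines}.
Rudnev and Shkredov \cite{rudnevshkredov} prove a version for the affine group, and Shkredov \cite[Lemma 52]{shkredov} gives a short proof of an abelian version.
Both invoke the symmetric \bsg{} theorem.
Jing and Zou \cite{jingzou} use a form of that theorem for measures to bound incidences in group actions.
Bays and Zou \cite[Appendix B]{bayszou} obtain a qualitative group action theorem by model theory, and Fischer, Jin, and Xu \cite[Section 7]{fjx} make the argument of Tao and Vu algorithmic.

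Most of our tools are borrowed.
Symmetry sets, and pigeonholing along repeatedly squared levels, come from \cite[Section 2.6]{taovu} and \cite{murphy}.
Passing to a subgraph of large minimum degree is a standard device.
Step (2) is the dependent random choice of Gowers \cite{gowers}, followed by a count of paths of length two as in Schoen \cite{schoen} and Reiher and Schoen \cite{reiherschoen}.
Step (3) is a special case of an argument of Tao \cite[Proposition 4.5]{tao}.
The covering lemma is a streamlined form of Murphy's, which follows Ruzsa's.
What appears to be new is the use of pruning in step (1) to remove the recursion, together with the direct passage from there to step (2).
Everything that we use is proved below.

\subsection*{Organization}

\begin{itemize}
\item Section~\ref{sec:background} records two counting facts.
\item Section~\ref{sec:combinatorics} contains one proposition for each of the three steps, and states the covering lemma.
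\item Section~\ref{sec:bsg} states and proves the main theorem.
\item Appendix~\ref{sec:covering} proves the covering lemma.
\end{itemize}

\subsection*{Notation}

The constants implied by $\ll$ and $\gg$ are absolute.
Throughout, $G$ is a group with identity $e$ acting on a set $X$, and $Y\subseteq X$ is finite and non-empty.
For $B\subseteq G$, the $n$-fold product set is $B^n$, and $B_{(n)}=(B\cup B^{-1}\cup\{e\})^n$.
For $Z\subseteq X$ we put $B(Z)=\{bz\colon b\in B,\ z\in Z\}$.
The set of points fixed by $g$ is $\fix(g)$, and $r_{B^{-1}B}(g)$ counts the pairs $(b,b')\in B\times B$ with $b^{-1}b'=g$.

\section{Background}
\label{sec:background}

\subsection{Group actions}

Since $|sY\cap tY|=|Y\cap s^{-1}tY|$, each symmetry set is closed under inverses.
It also contains $e$, and it grows as the level decreases.

For finite non-empty $B\subseteq G$ and $Z\subseteq X$, we measure the effect of point stabilizers by
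\[
\Phi(B,Z)=1+\frac1{|B||Z|}\sum_{g\neq e}|\fix(g)\cap Z|\,r_{B^{-1}B}(g).
\]
This equals $1$ for a free action.
As $bz=b'z$ exactly when $b^{-1}b'$ fixes $z$, we have
\begin{equation}
\label{eq:phi}
|B||Z|\,\Phi(B,Z)=|\{(b,b',z)\in B\times B\times Z\colon bz=b'z\}|.
\end{equation}

\subsection{Basic combinatorics}

\begin{lem}[Popularity]
\label{lem:pop}
Let $I$ be a finite set and let $m,\delta>0$.
If $f\colon I\to[0,m]$ has sum at least $\delta m|I|$, then $f(i)\geq\delta m/2$ for at least $\delta|I|/2$ elements $i$.
\end{lem}
\begin{proof}
These elements contribute at most $m$ each, and the others contribute at most $\delta m|I|/2$ in total.
\end{proof}

\begin{lem}[Collisions]
\label{lem:cs}
If $\phi\colon E\to F$ is a map of finite non-empty sets, then at least $|E|^2/|F|$ pairs $(x,x')\in E\times E$ satisfy $\phi(x)=\phi(x')$.
\end{lem}
\begin{proof}
Apply Cauchy--Schwarz to the sizes of the fibres.
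\end{proof}

\section{Combinatorics of symmetry sets}
\label{sec:combinatorics}

\subsection{Pruning}

An exact stabilizer containing $A$ is closed under multiplication by $A$.
After pruning, symmetry sets have an approximate form of this property.

\begin{prop}[Pruning]
\label{prop:prune}
Let $A=A^{-1}$ be a finite non-empty subset of $\sym_\alpha(Y)$.
There is a set $Y_0\subseteq Y$ with $|Y_0|\geq\alpha|Y|/2$ such that, for all $0<\beta\leq1$ and all $g\in\sym_\beta(Y_0)$,
\[
|\{a\in A\colon ag\in\sym_{\alpha\beta/8}(Y_0)\}|\geq\frac\alpha8|A|.
\]
\end{prop}
\begin{proof}
An \emph{edge} of a set $Y'\subseteq Y$ is a pair $(a,y)\in A\times Y'$ with $ay\in Y'$, and the \emph{degree} of $y$ in $Y'$ is the number of edges $(a,y)$.
By hypothesis, $Y$ has at least $\alpha|A||Y|$ edges.

Starting from $Y$, repeatedly delete a point whose degree in the current set is less than $\alpha|A|/4$.
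Let $Y_0$ be what is left when no such point remains.
Since $A=A^{-1}$, deleting $y$ destroys only its edges $(a,y)$ and their reverses $(a^{-1},ay)$, so fewer than $\alpha|A|/2$ edges in all.
Hence $Y_0$ has at least $\alpha|A||Y|/2$ edges, and $|Y_0|\geq\alpha|Y|/2$.

Now let $g\in\sym_\beta(Y_0)$ and put $P=Y_0\cap gY_0$.
Adding up the degrees of the points of $P$ gives
\[
\sum_{a\in A}|Y_0\cap aP|\geq\frac\alpha4|A||P|.
\]
By Lemma~\ref{lem:pop}, at least $\alpha|A|/8$ elements $a\in A$ satisfy
\[
|Y_0\cap agY_0|\geq|Y_0\cap aP|\geq\frac\alpha8|P|\geq\frac{\alpha\beta}8|Y_0|.\qedhere
\]
\end{proof}

\subsection{From symmetry sets to small doubling}

\begin{prop}[Small doubling]
\label{prop:doubling}
Let $T$ be a finite non-empty subset of $\sym_\beta(Y)$, and suppose that $D=T^{-1}T\cap\sym_{\beta^2/2}(Y)$ has at most $M|T|$ elements.
Then there is a set $V\subseteq T$ with
\[
|V|\geq\frac{\beta^4}4|T|\qquad\text{and}\qquad|V^{-1}V|\leq\frac{12M^2}{\beta^4}|V|.
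\]
\end{prop}
\begin{proof}
Choose $y_1,y_2\in Y$ independently and uniformly at random, and let
\[
U=\{t\in T\colon y_1,y_2\in tY\}.
\]
Each $t\in T$ lies in $U$ with probability at least $\beta^2$, so $\E|U|^2\geq(\E|U|)^2\geq\beta^4|T|^2$.

Call $(s,t)\in T\times T$ \emph{bad} if $s^{-1}t\notin D$.
A bad pair has $|sY\cap tY|<\beta^2|Y|/2$, so it lies in $U\times U$ with probability at most $\beta^4/4$.
Thus the number $N$ of bad pairs in $U\times U$ satisfies $\E N\leq\beta^4|T|^2/4$.

Let $V$ be the set of $v\in U$ such that $(v,t)$ is bad for at most $|U|/3$ elements $t\in U$.
Then $N\geq(|U|-|V|)|U|/3$, that is, $|U||V|\geq|U|^2-3N$.
Taking expectations, we may fix $y_1,y_2$ so that
\begin{equation}
\label{eq:UV}
|U||V|\geq\beta^4|T|^2/4.
\end{equation}
As $|U|\leq|T|$, this gives the lower bound for $|V|$.

For each $x\in V^{-1}V$, fix $v,w\in V$ with $x=v^{-1}w$.
There are at least $|U|/3$ elements $t\in U$ for which neither $(v,t)$ nor $(w,t)$ is bad.
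They give distinct representations
\[
x=(v^{-1}t)(w^{-1}t)^{-1}
\]
of $x$ in the form $d_1d_2^{-1}$ with $d_1,d_2\in D$.
Hence $|V^{-1}V|\leq3|D|^2/|U|\leq3M^2|T|^2/|U|$, and \eqref{eq:UV} gives the result.
\end{proof}

\subsection{From small doubling to small tripling}

\begin{prop}[Small tripling]
\label{prop:tripling}
Let $V\subseteq G$ be finite and non-empty, with $|V^{-1}V|\leq L|V|$.
Then there are $u\in V$ and $W\subseteq V$ with
\[
|W|\geq\frac{|V|}{2L}\qquad\text{and}\qquad|(u^{-1}W)^3|\leq8L^6|W|.
\]
\end{prop}
\begin{proof}
Lemma~\ref{lem:cs}, applied to the map $(u,v)\mapsto u^{-1}v$ on $V\times V$, gives
\[
\sum_{u,w\in V}|u^{-1}V\cap w^{-1}V|\geq|V|^3/L.
\]
Fix $u$ for which the sum over $w$ is at least $|V|^2/L$.
By Lemma~\ref{lem:pop}, the set
\[
W=\{w\in V\colon|u^{-1}V\cap w^{-1}V|\geq|V|/(2L)\}
\]
has at least $|V|/(2L)$ elements.
By its definition, each $w\in W$ admits at least $|V|/(2L)$ pairs $(p,q)\in V\times V$ with $wu^{-1}=pq^{-1}$.

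For each $x\in(u^{-1}W)^3$, fix $w_1,w_2,w_3\in W$ with $x=u^{-1}(w_1u^{-1})(w_2u^{-1})w_3$.
Substituting $w_iu^{-1}=p_iq_i^{-1}$ for $i=1,2$ gives
\[
x=(u^{-1}p_1)(q_1^{-1}p_2)(q_2^{-1}w_3),
\]
a product of three elements of $V^{-1}V$.
The first factor determines $p_1$, and hence $q_1$; the last determines $q_2$, and hence $p_2$.
So $x$ has at least $|V|^2/(2L)^2$ distinct representations as such a product, and
\[
|(u^{-1}W)^3|\leq\frac{4L^2|V^{-1}V|^3}{|V|^2}\leq4L^5|V|\leq8L^6|W|.\qedhere
\]
\end{proof}

\subsection{Covering}

The last tool covers much of $Y$ by approximate orbits.
Its proof is in Appendix~\ref{sec:covering}.

\begin{prop}[Covering]
\label{prop:cover}
Let $B$ be a finite non-empty subset of $\sym_\gamma(Y)$.
There are non-empty sets $Z\subseteq Y'\subseteq Y$ such that
\[
|Y'|\geq\frac\gamma2|Y|,\qquad Y'\subseteq B^{-1}B(Z),\qquad|Z|\leq\frac{4|Y|}{\gamma^2|B|}\Phi(B,Z).
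\]
\end{prop}

\section{The \bsg{} theorem for group actions}
\label{sec:bsg}

The theorem of \cite[Section 4]{murphy} has three parts.
The first provides a set $A_*$ of small tripling.
The second and third transfer any structure found in $A_*$ to $A$ and to $Y$.
Given $0<\alpha<1$, we write
\[
\alpha_j=2(\alpha/2)^{2^j},\qquad\text{so that}\qquad\alpha_0=\alpha\quad\text{and}\quad\alpha_{j+1}=\alpha_j^2/2.
\]

\begin{thm}[Murphy]
\label{thm:main}
The following holds with an absolute constant $C$; one may take $C=100$.
Let $G$ act on $X$, let $A\subseteq G$ and $Y\subseteq X$ be finite and non-empty, and let $0<\alpha<1$.
Suppose that $A\subseteq\sym_\alpha(Y)$.
Let $J\geq1$ be an integer, and let $K\geq1$ satisfy
\begin{equation}
\label{eq:K}
|A_{(2^J)}\cap\sym_{\alpha_J}(Y)|\leq K^J|A|.
\end{equation}
\begin{enumerate}
\item There are $g_*\in A_{(2^J)}$ and a finite non-empty set $A_*\subseteq G$ with
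\[
g_*^{-1}A_*\subseteq A_{(2^J)}\cap\sym_{\alpha_J}(Y)
\qquad\text{and}\qquad
|A_*^3|\ll\left(\frac K{\alpha_J}\right)^C|A_*|.
\]
\item For every $S\subseteq G$ there is $g\in A_{(2^{J+1})}$ with
\[
|A^{-1}\cap gS|+|A\cap gS|\gg\left(\frac{\alpha_J}K\right)^C\frac{|S\cap A_*|}{|A_*|}\,|A|.
\]
\item Let $S\subseteq G$ meet $A_*$, and put $B=A_*\cap S$ and $\rho=|B|/|A_*|$.
There are non-empty sets $Z\subseteq Y'\subseteq Y$ with $Y'\subseteq B^{-1}B(Z)$,
\begin{equation}
\label{eq:Yprime}
|Y'|\geq\frac{\alpha_J|B|}{2|BB^{-1}|}|Y|\gg\left(\frac{\rho\,\alpha_J}K\right)^C|Y|,
\end{equation}
and
\begin{equation}
\label{eq:Z}
|Z|\leq\frac{2|Y|}{\alpha_J|B|}\Phi(B,Z).
\end{equation}
If $S$ is finite, the right side of \eqref{eq:Z} is at most
\begin{equation}
\label{eq:ZS}
\frac2{\alpha_J\rho^2}\left(\frac{|S|}{|A_*|}\right)^2\frac{|Y|}{|S|}\Phi(S,Z).
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}
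Murphy takes $K=(|\sym_{\alpha_J}(Y)|/|A|)^{1/J}$, which satisfies \eqref{eq:K}.
The conditions $J\geq1$ and $B\neq\emptyset$ are needed for his formulas to be defined.

One bound in \cite{murphy} needs a correction.
In place of \eqref{eq:ZS}, that paper has
\[
\ll\left(\frac K{\rho\,\alpha_J}\right)^C\frac{|Y|}{|S|}\Phi(S,Z)
\]
with no condition on $S$.
This follows from \eqref{eq:ZS}, for a suitable absolute $C$, whenever $|S|\ll(K/\rho\alpha_J)^{O(1)}|A_*|$.
That range includes the subsets of $A_*$ and the sets to which part (3) is applied in \cite{murphy}.
For unrestricted $S$ the printed bound is false.
Indeed, for $G=X=\mathbb Z$ and $A=Y=\{0\}$, a large enough finite set $S\supseteq A_*$ would force $|Z|<1$.
\end{remark}

\subsection{Preliminaries}

We first find a level at which Proposition~\ref{prop:doubling} applies and from which we can return to $A$.
Write $\tilde A=A\cup A^{-1}$ and $M=8K^4/\alpha$.

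\begin{lem}[Choice of level]
\label{lem:level}
Under the hypotheses of Theorem~\ref{thm:main}, there are a number $\beta\in[\alpha_{J-1},1)$, a non-empty set $Y_0\subseteq Y$, and a non-empty set
\[
T\subseteq A_{(2^{J-1})}\cap\sym_{\alpha_{J-1}}(Y)\cap\sym_\beta(Y_0)
\]
such that
\begin{itemize}
\item[(a)] $|T^{-1}T\cap\sym_{\beta^2/2}(Y_0)|\leq M|T|$;
\item[(b)] for every $R\subseteq T$ there is $h\in A_{(2^{J-1})}$ with
$|\tilde A\cap hR|\geq\dfrac\alpha{8M}\dfrac{|R|}{|T|}|A|$.
\end{itemize}
\end{lem}
\begin{proof}
If $J\leq3$, take $\beta=\alpha$, $Y_0=Y$, $T=A$, and $h=e$.
Then (a) follows from \eqref{eq:K}, and (b) is trivial.

Let $J\geq4$.
Take $Y_0$ from Proposition~\ref{prop:prune} applied to $\tilde A$, and put
\[
T_j=A_{(2^j)}\cap\sym_{\alpha_j}(Y_0)\qquad(j\geq2).
\]
These sets are closed under inverses.
For $j\geq2$ we have $\alpha_j\leq\alpha_2\leq\alpha/8$, and so $\alpha_{j+1}\leq\alpha\alpha_j/8$.
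Proposition~\ref{prop:prune} therefore gives three facts.
\begin{itemize}
\item[(i)] $T_j\subseteq\sym_{\alpha_{j+1}}(Y)$, because $|Y_0|\geq\alpha|Y|/2$.
\item[(ii)] For each $g\in T_j$, at least $\alpha|A|/8$ elements $a\in\tilde A$ have $ag\in T_{j+1}$.
\item[(iii)] $|T_2|\geq\alpha|A|/8$, by the case $g=e$, $\beta=1$ of the proposition.
\end{itemize}
By (i) and \eqref{eq:K} we have $|T_{J-1}|\leq K^J|A|$.
With (iii) and $J\leq4(J-3)$, this gives
\[
\prod_{j=2}^{J-2}\frac{|T_{j+1}|}{|T_j|}=\frac{|T_{J-1}|}{|T_2|}\leq\frac{8K^J}\alpha\leq M^{J-3}.
\]
So $|T_{j+1}|\leq M|T_j|$ for some $2\leq j\leq J-2$.
Take $T=T_j$ and $\beta=\alpha_j$.
Then $T\subseteq\sym_{\alpha_{J-1}}(Y)$ by (i), and (a) holds because the set in (a) lies in $T_{j+1}$.

Finally, let $R\subseteq T$.
By (ii), at least $\alpha|A||R|/8$ pairs $(a,r)\in\tilde A\times R$ have $ar^{-1}\in T_{j+1}$.
Some $h\in T_{j+1}$ is the value of $ar^{-1}$ for at least $\alpha|A||R|/(8M|T|)$ of these pairs.
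They give distinct elements $a=hr$ of $\tilde A\cap hR$, which proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $Q=K/\alpha_J\geq1$, and take $\beta$, $Y_0$, and $T$ from Lemma~\ref{lem:level}.
Note that $\beta^4\geq\alpha_{J-1}^4=4\alpha_J^2$.

\begin{proof}[Proof of Part (1)]
By (a) and Proposition~\ref{prop:doubling}, applied with $Y_0$ in place of $Y$, there is a set $V\subseteq T$ with
\[
|V|\geq\alpha_J^2|T|\qquad\text{and}\qquad|V^{-1}V|\leq L|V|,\qquad\text{where }L=3M^2/\alpha_J^2\ll Q^8.
\]
Take $u\in V$ and $W\subseteq V$ from Proposition~\ref{prop:tripling}, and set $g_*=u^{-1}$ and $A_*=u^{-1}W$.
Then $g_*\in A_{(2^{J-1})}$ and
\[
g_*^{-1}A_*=W\subseteq T\subseteq A_{(2^{J-1})}\cap\sym_{\alpha_{J-1}}(Y)\subseteq A_{(2^J)}\cap\sym_{\alpha_J}(Y).
\]
Moreover,
\begin{equation}
\label{eq:sizes}
|A_*^3|\ll Q^{48}|A_*|\qquad\text{and}\qquad|A_*|\gg Q^{-10}|T|.
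\end{equation}
This proves part (1).
\end{proof}

\begin{proof}[Proof of Part (2)]
Apply (b) to $R=u(S\cap A_*)\subseteq T$, and let $g=hu\in A_{(2^J)}$.
Then $hR\subseteq gS$.
Since $\alpha/(8M)\gg Q^{-4}$, the second bound in \eqref{eq:sizes} gives
\[
|A^{-1}\cap gS|+|A\cap gS|\geq|\tilde A\cap hR|\gg Q^{-14}\frac{|S\cap A_*|}{|A_*|}|A|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Part (3)]
Apply Proposition~\ref{prop:cover} to $uB\subseteq T$ with $\gamma=\alpha_{J-1}$.
Replacing $B$ by $uB$ changes neither $B^{-1}B$ nor $\Phi(B,Z)$, and $4/\gamma^2=2/\alpha_J$.
We obtain $Z\subseteq Y'\subseteq Y$ satisfying $Y'\subseteq B^{-1}B(Z)$ and \eqref{eq:Z}, with $|Y'|\geq\alpha_J|Y|/2$.
As $|B|\leq|BB^{-1}|$, the first inequality in \eqref{eq:Yprime} follows.

For the second we use Ruzsa's triangle argument.
If $b,b'\in B$, then $b'b^{-1}=(b'x)(bx)^{-1}$ for each $x\in A_*$.
Hence
\[
|BB^{-1}||A_*|\leq|A_*^2|^2\leq|A_*^3|^2\ll Q^{96}|A_*|^2,
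\]
and so $\alpha_J|B|/|BB^{-1}|\gg\rho Q^{-97}$.

Finally, if $S$ is finite, then $|B|\Phi(B,Z)\leq|S|\Phi(S,Z)$ by \eqref{eq:phi}.
Substituting this and $|B|=\rho|A_*|$ into the right side of \eqref{eq:Z} gives \eqref{eq:ZS}.
\end{proof}

\appendix

\section{The covering lemma}
\label{sec:covering}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
For $y\in Y$, let $d(y)$ be the number of $b\in B$ with $by\in Y$.
Then $\sum_{y\in Y}d(y)\geq\gamma|B||Y|$.
By Lemma~\ref{lem:pop}, the set
\[
Y'=\{y\in Y\colon d(y)\geq\gamma|B|/2\}
\]
has at least $\gamma|Y|/2$ elements.

Choose a maximal set $Z\subseteq Y'$ for which the sets $B(\{z\})$, $z\in Z$, are pairwise disjoint.
By maximality, each $y\in Y'$ satisfies $by=b'z$ for some $b,b'\in B$ and $z\in Z$.
Thus $Y'\subseteq B^{-1}B(Z)$.

The set $E=\{(b,z)\in B\times Z\colon bz\in Y\}$ has at least $\gamma|B||Z|/2$ elements.
Apply Lemma~\ref{lem:cs} to the map $(b,z)\mapsto bz$ from $E$ to $Y$.
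By disjointness, $bz=b'z'$ forces $z=z'$, so \eqref{eq:phi} bounds the number of collisions:
\[
\frac{(\gamma|B||Z|/2)^2}{|Y|}\leq|B||Z|\,\Phi(B,Z).
\]
This is the required bound for $|Z|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bayszou}
M. Bays and T. Zou,
\emph{An asymmetric version of Elekes--Szab\'o via group actions},
arXiv:2408.14215.

\bibitem{elekes}
G. Elekes,
\emph{On linear combinatorics I},
Combinatorica \textbf{17} (1997), 447--458.

\bibitem{elekeskiraly}
G. Elekes and Z. Kir\'aly,
\emph{On the combinatorics of projective mappings},
J. Algebraic Combin. \textbf{14} (2001), 183--197.

\bibitem{fjx}
N. Fischer, C. Jin, and Y. Xu,
\emph{Min-plus convolution lower bounds via a higher-order BSG theorem},
arXiv:2610.10354.

\bibitem{gowers}
W. T. Gowers,
\emph{A new proof of Szemer\'edi's theorem for arithmetic progressions of length four},
Geom. Funct. Anal. \textbf{8} (1998), 529--551.

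\bibitem{jingzou}
Y. Jing and T. Zou,
\emph{A group-action Szemer\'edi--Trotter theorem and applications to orchard problems in all characteristics},
arXiv:2411.13084.

\bibitem{murphylines}
B. Murphy,
\emph{Upper and lower bounds for rich lines in grids},
arXiv:1709.10438.

\bibitem{murphy}
B. Murphy,
\emph{Group action combinatorics},
arXiv:1907.13569.

\bibitem{reiherschoen}
C. Reiher and T. Schoen,
\emph{Note on the theorem of Balog, Szemer\'edi, and Gowers},
Combinatorica \textbf{44} (2024); arXiv:2308.10245.

\bibitem{rudnevshkredov}
M. Rudnev and I. D. Shkredov,
\emph{On growth rate in $SL_2(\mathbf F_p)$, the affine group and sum-product type implications},
arXiv:1812.01671.

\bibitem{schoen}
T. Schoen,
\emph{New bounds in Balog--Szemer\'edi--Gowers theorem},
Combinatorica \textbf{35} (2015), 695--701.

\bibitem{shkredov}
I. D. Shkredov,
\emph{Additive dimension and the growth of sets},
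arXiv:2205.07296.

\bibitem{tao}
T. Tao,
\emph{Product set estimates for non-commutative groups},
Combinatorica \textbf{28} (2008), 547--594.

\bibitem{taovu}
T. Tao and V. H. Vu,
\emph{Additive Combinatorics},
Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
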